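\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\START}{\textsc{STAR-T}\xspace}
\newcommand{\STARTG}{\textsc{STAR-T-Greedy}\xspace}
\newcommand{\GREEDY}{\textsc{Greedy}\xspace}

\title{Streaming Robust Submodular Maximization:\\ A Short Analysis of Partitioned Thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \START algorithm of Mitrovi\'c, Bogunovic, Norouzi-Fard, Tarnawski and Cevher summarizes a stream for monotone submodular maximization under a cardinality constraint $k$. Its summary has $O((k+m\log k)\log k)$ elements. After any $m$ elements are removed, the greedy algorithm recovers from it a $0.149(1-1/\lceil\log k\rceil)$-approximation. We give a short proof of this theorem, with the same algorithm, parameters and constant. The proof takes the least damaged bucket of each partition. If one of these is full, its survivors are a good solution. Otherwise, a single telescoping sum pays for both the removed elements and the optimal elements that were never stored.
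\end{abstract}

\section{Introduction}

Many data summarization tasks ask for $k$ items that maximize a monotone submodular function. When the data arrives as a stream, only a few items can be kept, and some of those may later become unavailable. A user may, for instance, reject some of the movies that a recommender has stored. This leads to a problem in two stages. First, a summary is built in one pass. Then an adversary who sees the summary removes up to $m$ items, and a solution must be chosen from what is left.

Mitrovi\'c et al.~\cite{MBNTC} showed that a summary of size nearly linear in $k+m$ suffices for a constant-factor approximation. Their algorithm, \START, is simple, but its analysis is more involved. It proves three separate lower bounds on the value of the output (Lemmas 4.2--4.4 of~\cite{MBNTC}). One of them rests on three further lemmas (B.1, B.2 and D.1), including an induction over the partitions of the summary. Two balancing steps then combine the bounds.

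\paragraph{Contributions.}
We prove the main theorem of~\cite{MBNTC} from one lemma, whose proof takes half a page (Appendix~\ref{app:key}), and the textbook bound for the greedy algorithm. Three changes shorten the argument.
\begin{enumerate}
\item We choose a bucket in each partition \emph{before} asking whether it is full. The number of full buckets plays no role, and one averaging inequality serves the whole proof.
\item We put the removed elements back in order of partition. Each bucket is then whole again by the time it is needed to bound a marginal gain. This replaces the induction and the two auxiliary lemmas.
\item We treat the unstored optimal elements as one more partition, and place the stored ones in the same comparison set as the chosen buckets. Two of the three lower bounds become one. The value of the last bucket, over which they had to be balanced, never appears.
\end{enumerate}
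The same lemma also covers the case of an unknown optimal value, where it improves the constant $0.149$ to $0.158$ (Section~\ref{sec:unknown}).

\section{Problem Statement}

Let $V$ be a finite set and $f:2^V\to\mathbb{R}_{\ge0}$. Write $f(e\mid X)=f(X\cup\{e\})-f(X)$ for the \emph{gain} of $e$ over $X$. We assume that $f$ is normalized, monotone and submodular, that is, $f(\emptyset)=0$ and
\[
f(e\mid X)\ \ge\ f(e\mid Y)\ \ge\ 0\qquad\text{for all } X\subseteq Y\subseteq V \text{ and } e\in V.
\]
Fix integers $k\ge2$ and $m\ge0$. Logarithms are to base $2$ unless marked otherwise, and $\ell=\lceil\log k\rceil$.

In the \emph{streaming stage}, each element of $V$ arrives once, in arbitrary order, and the algorithm keeps a summary $S\subseteq V$. In the \emph{query stage}, a set $E\subseteq V$ with $|E|\le m$ is removed, and the algorithm returns $Z\subseteq S\setminus E$ with $|Z|\le k$. The set $E$ may depend on $S$. We compare $Z$ with
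\[
\OPT=\OPT(k,V\setminus E)\in\operatorname*{argmax}_{X\subseteq V\setminus E,\ |X|\le k}f(X).
\]

\paragraph{Related work.}
Partitions with exponentially growing buckets were introduced by Bogunovic et al.~\cite{BMSC} for an offline robust problem. Their analysis already selects one lightly damaged bucket per partition and relates adjacent partitions by a recursion. The distinction between a full and a non-full threshold bucket comes from the analysis of \textsc{Sieve-Streaming} by Badanidiyuru et al.~\cite{BMKK}.

The closest work is~\cite{MBNTC} itself. We take from it the algorithm, the estimate for a full bucket, and the observation that a removed element has small gain over a non-full bucket of the preceding partition. Avdiukhin et al.~\cite{AMYZ} extended the method to knapsack constraints. Their analysis keeps the three cases and the test of whether half the buckets of a partition are saturated. We know of no earlier simplification of this argument.

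Better approximation ratios are known under other conditions. The summaries of Mirzasoleiman et al.~\cite{MKK} and Feldman et al.~\cite{FNSZ} have size growing with the product $mk$. The guarantees of Kazemi et al.~\cite{KZK}, D\"utting et al.~\cite{DFLNZ} and Zhang et al.~\cite{ZTG} require $E$ to be independent of the algorithm's random choices. These results do not imply the theorem proved here.

\section{The Two-Stage Procedure}

We recall the procedure of~\cite{MBNTC}. It has a threshold parameter $\tau\ge0$ and an integer memory parameter $w\ge1$. The summary is divided into \emph{partitions} $i=0,\dots,\ell$. Partition $i$ has $w\lceil k/2^i\rceil$ \emph{buckets}, each with capacity $k_i=\min\{2^i,k\}$ and threshold $\tau/k_i$. Thus $k_i=2^i$ for $i<\ell$, and $k_\ell=k>2^{\ell-1}$. A bucket is \emph{full} when it has reached its capacity.

An arriving element is offered to the buckets in order, and joins the first that accepts it (Algorithm~\ref{alg:start}). In particular, the buckets are disjoint and only grow.

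\begin{algorithm}[ht]
\caption{\START~\cite{MBNTC}}\label{alg:start}
\begin{algorithmic}[1]
\State Start with all buckets empty
\For{each arriving element $e$}
  \For{$i=0,\dots,\ell$, and each bucket $B$ of partition $i$ in turn}
    \If{$|B|<k_i$ and $f(e\mid B)\ge\tau/k_i$}
      \State Add $e$ to $B$ and move on to the next element of the stream
    \EndIf
  \EndFor
\EndFor
\State \Return the union $S$ of all buckets
\end{algorithmic}
\end{algorithm}

In the query stage, \STARTG returns $Z=\GREEDY(k,S\setminus E)$. Here $\GREEDY(k,R)$ starts from the empty set and repeatedly adds an element of $R$ of largest gain, until it has $k$ elements or has exhausted $R$.

\section{Theoretical Bounds}

The following is the main theorem of~\cite{MBNTC}. As there, $\tau$ is set using the optimal value after the removal of $E$. Section~\ref{sec:unknown} dispenses with knowing this value.

\begin{theorem}[{\cite[Theorem 4.1]{MBNTC}}]\label{thm:main}
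Let $E\subseteq V$ be any set with $|E|\le m$. Run \START with a positive integer $w\ge\lceil4\ell m/k\rceil$ and
\[
\tau=\frac{f(\OPT)}{2+\rho\,(1-1/\ell)},\qquad\text{where}\quad\rho=\frac{1-e^{-1}}{1-e^{-1/3}}.
\]
It makes one pass and stores at most $2wk(\ell+1)$ elements, which is $O((k+m\log k)\log k)$ for the smallest admissible $w$. The set $Z\subseteq S\setminus E$ returned by \STARTG has $|Z|\le k$ and
\[
f(Z)\ \ge\ 0.149\left(1-\frac1\ell\right)f(\OPT).
\]
\end{theorem}

\paragraph{Proof outline.}
We show that a small set of large value survives the removals. Throughout, let
\[
\delta=\frac{2m}{wk}.
\]

\begin{lemma}\label{lem:key}
For every $\tau\ge0$, $w\ge1$ and $E\subseteq V$ with $|E|\le m$, there is a set $A\subseteq S\setminus E$ such that
\begin{enumerate}
\item[(a)] $|A|\le k$ and $f(A)\ge(1-\delta)\tau$, or
\item[(b)] $|A|\le4k$ and $f(A)\ge f(\OPT)-(1+\delta)\tau$.
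\end{enumerate}
\end{lemma}

Take the least damaged bucket of each partition. If one is full, its survivors satisfy (a). Otherwise, the survivors of all these buckets, together with $\OPT\cap S$, satisfy (b): restoring the removed elements adds at most $\delta\tau$ to their value, and adding the rest of $\OPT$ adds at most $\tau$. Appendix~\ref{app:key} gives the full proof.

It remains to use the standard fact that \GREEDY competes with any small set. Its proof is recalled in Appendix~\ref{app:greedy}.

\begin{lemma}[Nemhauser, Wolsey and Fisher~\cite{NWF}]\label{lem:greedy}
If $A\subseteq R\subseteq V$ and $|A|\le s$, where $s\ge1$, then $f(\GREEDY(k,R))\ge(1-e^{-k/s})f(A)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each partition holds at most $w(k/2^i+1)k_i\le2wk$ elements, so $|S|\le2wk(\ell+1)$. The smallest admissible $w$ has $wk\le k+4\ell m$, which gives the size bound.

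Apply Lemma~\ref{lem:greedy} to the set $A$ of Lemma~\ref{lem:key}, with $s=k$ or $s=4k$. Since $1-e^{-1}>0.632$ and $1-e^{-1/4}>0.22$,
\begin{equation}\label{eq:min}
f(Z)\ \ge\ \min\Bigl\{\,0.632\,(1-\delta)\tau,\ \ 0.22\,\bigl(f(\OPT)-(1+\delta)\tau\bigr)\Bigr\}.
\end{equation}
Put $x=1-1/\ell\in[0,1)$. The choice of $w$ gives $\delta\le1-x$. As $2<\rho<2.23$, the choice of $\tau$ gives
\[
\frac{f(\OPT)}{4.23}\ \le\ \tau\ \le\ \frac{f(\OPT)}{2+2x}.
\]
So the first term in~\eqref{eq:min} is at least $\frac{0.632}{4.23}\,x f(\OPT)\ge0.149\,x f(\OPT)$. The second is at least
\[
0.22\left(1-\frac{2-x}{2+2x}\right)f(\OPT)=\frac{0.66\,x}{2+2x}\,f(\OPT)\ \ge\ 0.165\,x f(\OPT).\qedhere
\]
\end{proof}

\subsection{Algorithm without access to $f(\OPT)$}\label{sec:unknown}

Inequality~\eqref{eq:min} holds for every $\tau$, so it is enough to try geometrically spaced values, as in~\cite{BMKK,MBNTC}. The resulting summary serves all sets $E$ at once.

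\begin{theorem}\label{thm:unknown}
For every $\epsilon>0$ and integer $w\ge1$, there is a one-pass algorithm, given only $k,m,w,\epsilon$ and oracle access to $f$, that maintains a summary $S$ of at most
\[
m+1+2wk(\ell+1)\bigl(2+\log_{1+\epsilon}(4k)\bigr)
\]
elements. For every $E$ with $|E|\le m$, the set $Z=\GREEDY(k,S\setminus E)$ satisfies
\[
f(Z)\ \ge\ \frac{0.158}{1+\epsilon}\,(1-\delta)\,f(\OPT).
\]
\end{theorem}

For constant $\epsilon$ and the smallest $w$ allowed in Theorem~\ref{thm:main}, the size is $O((k+m\log k)\log k\,\log_{1+\epsilon}k)$ and $\delta\le1/\ell$. This recovers~\cite[Theorem 4.5]{MBNTC} with a slightly better constant. The proof is in Appendix~\ref{app:unknown}.

\section{Conclusion}

The guarantee of \START follows from the two cases familiar from non-robust thresholding, applied to one bucket per partition. Robustness costs one averaging inequality and $\ell$ extra terms in the sum that bounds the optimum.

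\appendix

\section{Detailed Proof of Lemma~\ref{lem:key}}\label{app:key}

\begin{proof}
At the end of the stream, choose in each partition $i$ a bucket $B_i$, full or not, that minimizes $d_i=|B_i\cap E|$. Partition $i$ has at least $wk/2^i$ buckets and all buckets are disjoint, so $\sum_i d_i\,wk/2^i\le m$. That is,
\begin{equation}\label{eq:avg}
\sum_{i=0}^{\ell}\frac{d_i}{2^{i-1}}\ \le\ \delta.
\end{equation}

\medskip\noindent\emph{Case 1: some $B_i$ is full.}
Let $A=B_i\setminus E$, and build it up in order of arrival. Each of its $k_i-d_i$ elements gained at least $\tau/k_i$ on joining the bucket, and by submodularity gains at least as much now. Since $k_i\ge2^{i-1}$, inequality~\eqref{eq:avg} gives $f(A)\ge(1-d_i/k_i)\tau\ge(1-\delta)\tau$. This is (a).

\medskip\noindent\emph{Case 2: no $B_i$ is full.}
In particular, $B_0$ is empty. Let
\[
A=\bigl(B_0\cup\dots\cup B_\ell\cup(\OPT\cap S)\bigr)\setminus E,
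\]
so that $|A|\le(2^\ell-1)+k+k\le4k$. Add to $A$, one element at a time, the sets
\[
D_1=B_1\cap E,\quad\dots,\quad D_\ell=B_\ell\cap E,\quad D_{\ell+1}=\OPT\setminus S,
\]
in this order. When we add $e\in D_i$, the current set contains all of $B_{i-1}$. In the stream, $e$ was offered to $B_{i-1}$ and refused, since it ended in a later partition or was not stored. That bucket was never full, so the gain of $e$ over its contents at the time was below $\tau/k_{i-1}$. By submodularity, the gain of $e$ is below $\tau/k_{i-1}$ now as well. The final set contains $\OPT$, because $\OPT\cap E=\emptyset$. Summing the gains and using~\eqref{eq:avg},
\[
f(\OPT)\ \le\ f(A)+\sum_{i=1}^{\ell}d_i\,\frac{\tau}{2^{i-1}}+k\cdot\frac{\tau}{k}\ \le\ f(A)+(1+\delta)\tau.
\]
This is (b).
\end{proof}

\section{Detailed Proof of Lemma~\ref{lem:greedy}}\label{app:greedy}

\begin{proof}
If $|R|\le k$, then \GREEDY returns $R$ and the claim follows by monotonicity. Otherwise, consider a step with current set $Y$ and gain $g$. We have $f(A)-f(Y)\le\sum_{e\in A}f(e\mid Y)\le sg$. So the step lowers the gap $f(A)-f(Y)$ to at most $1-1/s$ times its previous value. After $k$ steps, the gap is at most $(1-1/s)^kf(A)\le e^{-k/s}f(A)$.
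\end{proof}

\section{Detailed Proof of Theorem~\ref{thm:unknown}}\label{app:unknown}

This appendix is not needed for Theorem~\ref{thm:main}. Setting aside the $m+1$ best singletons to limit the range of guesses is an idea from~\cite[Appendix E]{MBNTC} and~\cite{KZK}.

\begin{proof}
Store the first $m+1$ elements in a set $L$. If there are no others, output $S=V$ and apply Lemma~\ref{lem:greedy}. Otherwise, insert each further element into $L$ and evict an element of $L$ of smallest singleton value. Let $\Delta=\min_{e\in L}f(\{e\})$, updated after each eviction. This value never decreases, and it bounds the singleton value of every element evicted so far.

Feed the evicted elements to one copy of \START for each $\tau\in\{(1+\epsilon)^j:j\in\mathbb{Z}\}$. A copy with $\tau>k\Delta$ is still empty, since all its thresholds exceed $\Delta$, so it need not be stored. Discard a copy permanently once $\tau\le\Delta/(4(1+\epsilon))$. At most $2+\log_{1+\epsilon}(4k)$ copies are stored at any time, each with at most $2wk(\ell+1)$ elements. Let $S$ be the union of $L$ and the buckets of these copies.

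Fix $E$. We may assume $f(\OPT)>0$ and $\delta\le1$, as the claim is otherwise trivial. Consider the copy with
\[
\frac{f(\OPT)}{4(1+\epsilon)}<\tau\le\frac{f(\OPT)}{4}.
\]
Some element of the final set $L$ lies outside $E$, so $f(\OPT)\ge\Delta$ and this copy was never discarded. Hence $S$ contains its buckets (possibly all empty), and every element outside $S$ was refused by all of them. These are the only properties of $S$ used in Appendix~\ref{app:key}, so Lemma~\ref{lem:key} and inequality~\eqref{eq:min} hold. Since $f(\OPT)\ge4\tau$, the second term in~\eqref{eq:min} is at least $0.22(3-\delta)\tau\ge0.632(1-\delta)\tau$. Therefore
\[
f(Z)\ \ge\ 0.632\,(1-\delta)\tau\ \ge\ \frac{0.158}{1+\epsilon}\,(1-\delta)\,f(\OPT).\qedhere
\]
\end{proof}

\end{document}
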